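# A short proof of the Guralnick–Navarro theorem on normal complements of Hall subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guralnick and Navarro proved that a Hall subgroup of order prime to $p$ has a normal complement if all its irreducible characters extend to $p$-Brauer characters. We give a simpler proof. It still uses the list of finite simple groups. It does not use primitive characters, the classification of primitive groups of odd degree, modular representations of symmetric groups, or tables of representation degrees.

## 1. Introduction

**Theorem** (Guralnick–Navarro [GN, Theorem A]). *Let $H$ be a Hall subgroup of a finite group $G$, and let $p$ be a prime not dividing $|H|$. Then every irreducible complex character of $H$ extends to a $p$-Brauer character of $G$ if and only if $H$ has a normal complement in $G$.*

For ordinary characters, that is, for $p\nmid|G|$, Sah [Sa] proved this when $H$ is solvable. Ferguson [Fe] removed solvability using the classification of finite simple groups. The only proof of the full theorem that I know is that of [GN], which also uses the classification.

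### What is new

The three hardest parts of that proof are replaced by short direct arguments.

1. **The reduction.** In [GN], only extensions of primitive characters are shown to descend modulo a normal subgroup of order prime to $|H|$. Primitivity must then be carried through the whole proof. Here a determinant twist handles every character (Lemma 2).
2. **Alternating groups.** [GN] uses a fusion analysis and results of James and Brundan–Kleshchev on modular representations. We use a 3-cycle, Young's branching rule and Schur's lemma.
3. **Groups of Lie type.** [GN] uses the Liebeck–Saxl classification of primitive groups of odd degree, the Seitz–Zalesskii bounds and Lübeck's tables. We use the fact that $(1+i)/2$ is not an algebraic integer (Lemmas 3 and 4). Only for $\mathrm{PSL}_2(q)$ do we need to know any representation degrees.

Steps 1 and 2 of the reduction, the use of tensor induction, and the inspection of the sporadic groups follow ideas in [GN]. No result of [GN] or [Fe] is assumed.

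### Quoted results

Besides textbook facts about finite groups, representations and algebraic groups, we use the following.

**(F1)** The classification of finite simple groups, including the odd order theorem. The only nonabelian simple groups of order prime to 3 are the Suzuki groups. A Sylow 2-subgroup of a Suzuki group has order at least 64, and its involutions commute. A Sylow 2-subgroup of ${}^2G_2(q)$ has order 8. See [GLS].

**(F2)** Tits' lemma [Se, (1.6)]. In a simple group of Lie type in characteristic $r$, a proper subgroup $R$ containing a Sylow $r$-subgroup lies in a proper parabolic subgroup. Hence $O_r(R)\ne1$. (We count ${}^2F_4(2)'$ as sporadic.)

**(F3)** Let $q=r^f$ with $r$ an odd prime. A nonsolvable $r'$-subgroup of $\mathrm{PSL}_2(q)$ is isomorphic to $\mathsf A_5$ (Dickson; see [Hu, II.8.27]). The simple modules of $\mathrm{SL}_2(q)$ over $\overline{\mathbb F}_r$ are
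$$\bigotimes_{j=0}^{f-1}\mathrm{Sym}^{a_j}(E_j),\qquad 0\le a_j<r,$$
where $E_j$ is the $j$-th Frobenius twist of the natural module [BN].

**(F4)** The Atlas data stated in Case 1 of Section 4.

Throughout, $F=\overline{\mathbb F}_p$. If $X$ has order prime to $p$, then $FX$ is semisimple and its irreducible Brauer characters are its ordinary irreducible characters. So the extension hypothesis says:

> **(E)** Every simple $FH$-module extends to an $FG$-module.

If $H$ has a normal complement, then (E) holds by inflation. We deduce the converse from the following statement, which is proved in Section 4.

**Proposition 1.** *No nonabelian finite simple group $S$ has a Hall subgroup $R$, with $1<R<S$ and $p\nmid|R|$, satisfying all of the following.*

- **(a)** *$R$ is a direct product of nonabelian simple groups.*
- **(b)** *$|C_S(x):C_R(x)|$ is odd for every 2-element $x\in R$.*
- **(c)** *Let $\Gamma=N_{\mathrm{Aut}(S)}(R)$. If $W$ is an $F\Gamma$-module and $W_R$ is simple, then $W_R$ extends to $S$.*

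## 2. Reduction to Proposition 1

Let $\pi$ be the set of primes dividing $|H|$. Recall that a Hall $\pi$-subgroup meets each subnormal subgroup in a Hall $\pi$-subgroup of it. The same holds for Sylow subgroups.

**Lemma 2.** *If $(G,H)$ satisfies (E) and $N$ is an abelian normal $\pi'$-subgroup of $G$, then $(G/N,HN/N)$ satisfies (E).*

*Proof.* Let $V$ be an $FG$-module with $V_H$ simple. By Clifford theory $V=\mathrm{Ind}_T^G W$, where $N\le T$ and $N$ acts on $W$ by a linear character $\lambda$. The number $d=\dim W$ divides $\dim V$, which divides $|H|$. So we can choose an integer $k$ with
$$k\equiv0 \pmod{|H|},\qquad kd\equiv-1\pmod{|N|}.$$
The linear character $\mu=(\det W)^k$ of $T$ restricts to $\lambda^{-1}$ on $N$, and is trivial on every $T\cap H^g$. Hence $N$ acts trivially on $V'=\mathrm{Ind}_T^G(W\otimes\mu)$, and $V'_H\cong V_H$ by Mackey's formula. ∎

*Proof of the Theorem from Proposition 1.* Suppose that $(G,H)$ satisfies (E), that $H$ has no normal complement, and that $|G|$ is minimal. Then $H\ne1$. Let $M$ be a minimal normal subgroup of $H$. Since irreducible characters separate conjugacy classes, (E) gives
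$$x^G\cap H=x^H\qquad\text{for all }x\in H.\tag{1}$$

**Step 1. There is $L\trianglelefteq G$ with $G=HL$ and $H\cap L=M$.**

Extend each simple $F[H/M]$-module to $G$, and let $K$ be the intersection of the kernels of these extensions. Then $K\cap H=M$, and $(G/K,HK/K)$ satisfies (E). By minimality, $HK/K$ has a normal complement $L/K$. This $L$ is as required.

Note that $M$ is a Hall $\pi$-subgroup of $L$. It has no normal complement in $L$, since such a complement would be characteristic in $L$ and would complement $H$ in $G$.

**Step 2. $M$ is nonabelian and is not normal in $G$.**

Put $Y=N_L(M)$, and let $x\in M$. By (1), the $N_G(M)$-class of $x$ is $x^H$, whose size is a $\pi$-number. As $Y\trianglelefteq N_G(M)$, the index $|Y:C_Y(x)|$ is also a $\pi$-number. Hence $Y=MC_Y(x)$, so $Y$ fixes every conjugacy class of $M$.

Let $y\in Y$ have order a power of a prime outside $\pi$. Then $y$ fixes an element of each class of $M$. No proper subgroup of a finite group meets every class, so $y$ centralizes $M$. It follows that $Y=MC_L(M)$.

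If $M$ is abelian, it is a Sylow subgroup of $L$ that is central in its normalizer. It then has a normal complement in $L$ by Burnside's transfer theorem. If $M$ is nonabelian and normal in $G$, then $L=M\times C_L(M)$. Both conclusions contradict the note after Step 1.

In particular, $M$ is a direct product of nonabelian simple groups, and $2\in\pi$.

**Step 3. Construction of $S$ and $R$.**

Let $N\le L$ be a minimal normal subgroup of $G$. Then $N\cap H$ is $1$ or $M$. In the first case $N$ is a $\pi'$-group, so it has odd order and is abelian. By Lemma 2 and minimality, $G/N$ has a normal $\pi$-complement. Then so does $G$, a contradiction.

Thus $N\cap H=M$, and $M<N$ by Step 2. Write $N=S_1\times\dots\times S_t$ with isomorphic nonabelian simple factors, and put $R_j=H\cap S_j$. Then $R_j$ is a Hall $\pi$-subgroup of $S_j$, and $M=R_1\times\dots\times R_t$. Set $S=S_1$ and $R=R_1$. Then $1<R<S$ and (a) holds.

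**Step 4. Conditions (b) and (c) hold.**

Let $x\in R$ be a 2-element, and let $P$ be a Sylow 2-subgroup of $C_G(x)$. Then $x\in P$. Choose $g\in G$ with $P^g\le H$. By (1), $x^{gh}=x$ for some $h\in H$. So $P^{gh}$ is a Sylow 2-subgroup of $C_G(x)$ lying in $H$. Intersecting it with the subnormal subgroup $C_S(x)$ gives (b).

Let $W$ be as in (c). Conjugation gives a homomorphism $N_H(S)\to\Gamma$. This makes $W$ an $N_H(S)$-module on which $R_2,\dots,R_t$ act trivially. Let $V$ be the $FH$-module tensor-induced from $W$.

Since $M$ is minimal normal in $H$, the group $H$ permutes the $R_j$ transitively. Therefore $V_M$ is an outer tensor product
$$V_M\cong W_R\boxtimes W_2\boxtimes\dots\boxtimes W_t$$
of simple $FR_j$-modules, and so is simple. By (E), $V$ extends to $G$. The restriction of this extension to $N$ is simple, so it has the form $U_1\boxtimes\dots\boxtimes U_t$ with $U_j$ an $FS_j$-module. Restricting to $M$ gives $(U_1)_R\cong W_R$. This proves (c), and contradicts Proposition 1. ∎

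## 3. Two trace computations

Both lemmas use the fact that a complex matrix of finite order has algebraic integer trace, whereas $(1\pm i)/2$ is not an algebraic integer.

**Lemma 3.** *Let $X\le\mathrm{GL}_m(\mathbb C)$ be finite, and let $x\in X$ have eigenvalues $i,-i,1,\dots,1$. Suppose that $z=x^2$ inverts an element $g\in X$ of odd prime order. Then no eigenvalue $\lambda\neq1$ of $g$ is repeated.*

*Proof.* Suppose that the $\lambda$-eigenspace $E$ has dimension at least 2. Since $zE$ is the $\lambda^{-1}$-eigenspace, $1-z$ is injective on $E$. So it maps $E$ onto the 2-dimensional $(-1)$-eigenspace of $z$.

Choose $u\in E$ such that $u-zu$ is an $i$-eigenvector of $x$. Note that $x$ fixes $u+zu$. On the plane with basis $u,zu$, we therefore have
$$x=\frac12\begin{pmatrix}1+i&1-i\\1-i&1+i\end{pmatrix},\qquad g=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}.$$
The trace of $xg$ on this plane is $(\lambda+\lambda^{-1})(1+i)/2$. But $\lambda+\lambda^{-1}$ is a unit, because $\prod_{k=1}^{\ell-1}(1+\lambda^k)=1$, where $\ell$ is the order of $\lambda$. So this trace is not an algebraic integer, a contradiction. ∎

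**Lemma 4.** *No finite subgroup of $\mathrm{SL}_3(\mathbb C)$ contains quaternion groups $Q,Q'$ of order 8 whose involutions $z,z'$ generate a dihedral group of order 8.*

*Proof.* Suppose otherwise, and fix an invariant Hermitian inner product. The dihedral group acts as the sum of its 2-dimensional irreducible representation and the determinant of that representation. So in a suitable orthonormal basis $e_1,e_2,e_3$,
$$z=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&-1\end{pmatrix},\qquad z'=\begin{pmatrix}0&1&0\\1&0&0\\0&0&-1\end{pmatrix}.$$
The group $Q$ acts irreducibly on $\langle e_2,e_3\rangle$ with determinant 1, and hence fixes $e_1$. So for $x\in Q$, the matrix entry $x_{33}=-\mathrm{tr}(xz')$ is a cyclotomic integer.

Schur orthogonality gives $\sum_{x\in Q}|x_{33}|^2=4$. Thus the three numbers $|x_{33}|^2$, one for each pair $\{x,zx\}$ of elements of order 4, have sum 1. They are algebraic integers whose Galois conjugates are all nonnegative, and therefore lie in $[0,1]$. Taking norms shows that the three numbers are $1,0,0$ in some order.

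The same conclusion holds for $Q'$, since passing to the basis $(e_1+e_2)/\sqrt2,\ (e_1-e_2)/\sqrt2,\ e_3$ interchanges the matrices of $z$ and $z'$.

Choose $x\in Q$ and $y\in Q'$ of order 4 with $x_{33}=0$ and $|y_{33}|=1$. Then $x$ fixes $e_1$ and interchanges the lines $\langle e_2\rangle$ and $\langle e_3\rangle$. The element $y$ fixes $e_1+e_2$ and preserves $\langle e_3\rangle$. Since $y^2=z'$, it multiplies $e_1-e_2$ by $\pm i$. Hence
$$\mathrm{tr}(xy)=y_{11}=(1\pm i)/2,$$
a contradiction. ∎

**Both lemmas also hold for finite $r'$-groups of matrices over $\overline{\mathbb F}_r$.** Indeed, the natural Brauer character of such a group is an ordinary character. So the group has a faithful complex representation in which the eigenvalues of each element are the lifts of its original eigenvalues.

## 4. Proof of Proposition 1

Suppose that $S$ and $R$ exist. By (a), $R$ is perfect, has even order, and has no nontrivial solvable normal subgroup. As $R$ is a Hall subgroup, $|S:R|$ is odd. By (F1):

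> $(*)$ If $3\nmid|R|$, then a Sylow 2-subgroup of $S$ has order at least 64, and its involutions commute.

### Case 1: $S$ is sporadic or ${}^2F_4(2)'$

Let $Y$ be a maximal subgroup of $S$ containing $R$. Then $|S:Y|$ is odd and $O_2(Y)\le O_2(R)=1$. The lists of maximal subgroups in [At, Wi] leave only the following possibilities. (The Monster cases left open in [Wi] have even index.)

| $S$ | $Y$ |
|---|---|
| $M_{11}$ | $\mathsf A_6{\cdot}2,\quad 3^2{:}SD_{16}$ |
| $M_{23}$ | $M_{22},\quad \mathrm{PSL}_3(4){:}2$ |
| $McL$ | $M_{22},\quad \mathrm{PSU}_4(3),\quad \mathrm{PSL}_3(4){:}2$ |
| $Ly$ | $3{\cdot}McL{:}2$ |

Since $R$ is perfect and has odd index, $Y$ has no subgroup of index 2. So $Y$ is $M_{22}$ or $\mathrm{PSU}_4(3)$, and $S$ is $M_{23}$ or $McL$.

By [At], $Y$ has an element $x$ of order 4 with $|C_Y(x)|=16$. After conjugating in $Y$, we may assume $x\in R$. But every element of order 4 has centralizer of order 32 in $M_{23}$, and of order 96 in $McL$. This contradicts (b).

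### Case 2: $S=\mathsf A_n$

A Sylow 2-subgroup of $S$ has order 4 if $n=5$, and contains a dihedral group of order 8 if $n\geq6$. So 3 divides $|R|$ by $(*)$, and the Hall subgroup $R$ contains a 3-cycle.

Choose a maximal set $\Delta$ with $|\Delta|\ge3$ and $\mathrm{Alt}(\Delta)\le R$. Alternating groups on two overlapping sets of size at least 3 generate the alternating group on the union. Hence distinct $R$-images of $\Delta$ are disjoint, and $\mathrm{Alt}(\Delta)$ is subnormal in $R$. By (a), it is a direct factor and $|\Delta|\ge5$. Therefore
$$R\le\mathrm{Alt}(\Delta)\times\mathrm{Alt}(\Delta^c).$$
If $|\Delta^c|\ge2$, the group on the right has index 2 in the stabilizer of $\Delta$ in $S$, which is impossible. So $R=\mathsf A_{n-1}$. Since the index is odd, $n=2k+1$ with $k\ge3$, and $\Gamma=\mathsf S_{n-1}$.

As $p\nmid|\Gamma|$, the ordinary representation theory of $\Gamma$ applies over $F$. Let $\tau$ be the irreducible representation labelled by the partition $(k,k)$. By the branching rule, its restriction to $\mathsf S_{n-2}$ is irreducible, with label $(k,k-1)$. This partition is not self-conjugate, so $\tau$ remains irreducible on $\mathsf A_{n-2}$.

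By (c), $\tau_R$ extends to a representation $\rho$ of $S$, which is faithful because $S$ is simple. The elements $u=(1,2)(n-1,n)$ and $(1,2)$ induce the same automorphism of $\mathsf A_{n-2}$. By Schur's lemma, $\rho(u)$ is a scalar multiple of $\tau((1,2))$, so it normalizes $\rho(R)$. Thus $u$ normalizes $\mathsf A_{n-1}$. This is false, since $u$ moves $n$.

### Groups of Lie type

From now on $S$ is of Lie type in characteristic $r$. By (F2), the Hall subgroup $R$ is an $r'$-group. In particular $r$ is odd. By $(*)$ and (F1), $S$ is not ${}^2G_2(q)$. Three cases remain.

### Case 3: $S=\mathrm{PSL}_2(q)$, $q=r^f$

By (F3), $R\cong\mathsf A_5$. So $8\nmid|S|$, which forces $f$ to be odd. Since 5 divides $q^2-1$, it follows that $r\equiv\pm1\pmod5$. In particular $q\ge11$.

Let $W$ be the 4-dimensional deleted permutation module of $\mathrm{Aut}(R)\cong\mathsf S_5$, viewed as an $F\Gamma$-module. It is simple on $R$, and elements of order 5 in $R$ fix no nonzero vector. By (c), $W_R$ extends to $S$.

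Suppose $p\ne r$. Then a Sylow $r$-subgroup of $S$ acts diagonalizably and nontrivially on the extension. Its normalizer permutes its nontrivial linear characters in orbits of length $(q-1)/2\ge5$. This is impossible in dimension 4.

Suppose $p=r$. Since $-1\in\mathrm{SL}_2(q)$ acts trivially, (F3) shows that the extension is $E_j\otimes E_k$ for some $j,k$. An element of order 5 has eigenvalues $\zeta^{\pm r^j\pm r^k}$ on this module, where $\zeta^5=1$. As $r\equiv\pm1\pmod 5$, one of these is 1, a contradiction.

### Case 4: $S=\mathrm{PSp}_{2n}(q)$, $n\ge2$

The preimage $X$ of $R$ in $\mathrm{Sp}_{2n}(q)$ is an $r'$-group of odd index. So it contains a conjugate $x$ of an element of order 4 in $\mathrm{Sp}_2(q)\times1$. The eigenvalues of $x$ are $i,-i,1,\dots,1$.

The involution $z=x^2$ lies outside $O_2(X)=\{\pm1\}$. By Baer's theorem [Is, Theorem 2.13], it inverts some $g\in X$ of odd prime order.

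Let $E$ be the eigenspace of $g$ over $\overline{\mathbb F}_r$ for an eigenvalue $\lambda\ne1$. The symplectic form $B$ pairs $E$ perfectly with the $\lambda^{-1}$-eigenspace $zE$. So $(u,v)\mapsto B(u,zv)$ is a nondegenerate form on $E$. It is skew-symmetric, since
$$B(v,zu)=B(zv,u)=-B(u,zv).$$
Hence $\dim E$ is even, contradicting Lemma 3.

### Case 5: all other groups of Lie type

We use long root subgroups $\mathrm{SL}_2(q)$, as in Aschbacher's theory of classical involutions [As]. Write $S=O^{r'}(\mathbf G^\sigma)$, where $\mathbf G$ is a simple algebraic group of adjoint type and $\sigma$ is a Frobenius endomorphism. The type of $\mathbf G$ is neither $A_1$ nor $C_n$, where $B_2=C_2$.

The group $\mathbf G$ has a $\sigma$-stable subgroup of type $A_2$ generated by long root subgroups:

- In type $A_n$, take the image of the upper left $\mathrm{SL}_3$, using an orthonormal basis in the unitary case.
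- In the other types, fix a $\sigma$-stable maximal torus in a $\sigma$-stable Borel subgroup. In the extended Dynkin diagram, the lowest root is joined to exactly one simple root, and that root is long. These two roots are fixed by $\sigma$ and span a subsystem $A_2$.

Let $\psi:\mathrm{SL}_3(\overline{\mathbb F}_r)\to\mathbf G$ be the corresponding homomorphism, which has central kernel. Lift $\sigma$ to $\mathrm{SL}_3(\overline{\mathbb F}_r)$ [MT, Proposition 22.7]. Its fixed group $J$ is $\mathrm{SL}_3(q)$ or $\mathrm{SU}_3(q)$ for a power $q$ of $r$. Since $J$ is generated by $r$-elements, $\psi(J)\le S$.

The group $J$ contains a dihedral group $D$ of order 8, consisting of signed permutation matrices. Replacing $R$ by a conjugate, we may assume $\psi(D)\le R$. Then $X=J\cap\psi^{-1}(R)$ is an $r'$-group containing $D$. We show that every involution $z\in X$ lies in a quaternion subgroup of $X$ of order 8. This contradicts Lemma 4.

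Let $\mathbf K\cong\mathrm{SL}_2(\overline{\mathbb F}_r)$ be the derived group of the centralizer of $z$ in $\mathrm{SL}_3(\overline{\mathbb F}_r)$. It is $\sigma$-stable, it contains $z$, and $\psi$ is injective on it. Up to conjugacy in $\mathbf G$, the group $\psi(\mathbf K)$ is generated by the root subgroups for $\pm\alpha$, with $\alpha$ long, and $\psi(z)=\alpha^\vee(-1)$.

The roots of $C_{\mathbf G}(\psi(z))^\circ$ are the roots $\beta$ with $\langle\beta,\alpha^\vee\rangle$ even [MT, Theorem 14.2]. As $\alpha$ is long, these are $\pm\alpha$ and the roots orthogonal to $\alpha$. Hence
$$\psi(\mathbf K)\trianglelefteq C_{\mathbf G}(\psi(z))^\circ\trianglelefteq C_{\mathbf G}(\psi(z)).$$
Intersecting with $S$, we see that $\psi(\mathbf K^\sigma)$ is subnormal in $C_S(\psi(z))$.

By (b), $R$ contains a Sylow 2-subgroup of $C_S(\psi(z))$, and therefore one of $\psi(\mathbf K^\sigma)$. So $X$ contains a Sylow 2-subgroup of $\mathbf K^\sigma\cong\mathrm{SL}_2(q)$. This is a generalized quaternion group with involution $z$, and it contains the required subgroup.

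This proves Proposition 1 and the Theorem. ∎

## References

- **[As]** M. Aschbacher, A characterization of Chevalley groups over fields of odd order, *Ann. of Math.* 106 (1977), 353–468.
- **[At]** J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Oxford University Press, 1985.
- **[BN]** R. Brauer and C. Nesbitt, On the modular characters of groups, *Ann. of Math.* 42 (1941), 556–590.
- **[Fe]** P. Ferguson, Character restriction and relative normal complements, *J. Algebra* 120 (1989), 47–53.
- **[GLS]** D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, American Mathematical Society, 1998.
- **[GN]** R. Guralnick and G. Navarro, Modular characters, Hall subgroups, and normal complements, arXiv:2406.16184 (2024).
- **[Hu]** B. Huppert, *Endliche Gruppen I*, Springer, 1967.
- **[Is]** I. M. Isaacs, *Finite Group Theory*, American Mathematical Society, 2008.
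- **[MT]** G. Malle and D. Testerman, *Linear Algebraic Groups and Finite Groups of Lie Type*, Cambridge University Press, 2011.
- **[Sa]** C. H. Sah, Existence of normal complements and extension of characters in finite groups, *Illinois J. Math.* 6 (1962), 282–291.
- **[Se]** G. M. Seitz, Flag-transitive subgroups of Chevalley groups, *Ann. of Math.* 97 (1973), 27–56.
- **[Wi]** R. A. Wilson, Maximal subgroups of sporadic groups, arXiv:1701.02095 (2017).
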